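# Adaptive Rates for Total Variation Image Denoising via Random Rectangles

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the adaptive oracle inequality of Ortelli and van de Geer (2020) for least squares penalized by the $\ell_1$-norm of the mixed differences of an image.

The mixed differences inside a rectangle add up to a signed sum of four pixel values. We draw a random rectangle around each jump and average over the draw. This replaces the interpolating matrices and the two-dimensional partial integration of the original proof. The noise is handled by one projection, without passing to a synthesis form.

The theorem is recovered in full, with slightly better constants.

## 1. Introduction

An image that is constant on a few rectangles has few nonzero mixed differences. Penalizing the $\ell_1$-norm of these differences exploits this structure without knowledge of the rectangles. Ortelli and van de Geer (2020) proved that the resulting estimator converges at the parametric rate, up to logarithmic factors. Their main result is the oracle inequality in Theorem 19 (Section 7.1) of that paper. We give a simpler, self-contained proof of it.

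### 1.1 Review of the literature

In one dimension, Dalalyan et al. (2017) obtain fast rates by projecting the noise on the active variables and bounding a weighted compatibility factor. They prove this bound by a probabilistic argument, and van de Geer (2018) gives a deterministic proof. Guntuboyina et al. (2020) work with tangent cones and subdifferentials instead. Ortelli and van de Geer (2021a) introduce interpolating vectors to treat higher-order differences.

In two dimensions, the mixed-difference penalty is studied by Mammen and van de Geer (1997). Fang et al. (2021) prove adaptivity of a constrained estimator when there is a single jump. Ortelli and van de Geer (2020) allow many jumps by means of interpolating matrices, and Ortelli and van de Geer (2021b) extend that method to tensors. To our knowledge, these are the only proofs of the oracle inequality considered here. The recent bounds of Zhang (2026) concern a different penalty, the sum of the edge differences on the grid.

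### 1.2 Contributions

The original proof combines a general oracle inequality with ten lemmas. Ours uses two standard facts, a telescoping sum and two short estimates.

- The geometric part needs no sign configurations, interpolating matrices or partial integration. It consists of averaging one triangle inequality.
- The stochastic part needs no synthesis form, centered dictionary or comparison between projections. It uses only a subspace defined by the difference operator.

We allow a tuning parameter that is smaller by a factor of up to $\sqrt2$. The factor $1+\frac12\log n$ in the bound on the effective sparsity becomes at most $1+\frac18\log n$.

### 1.3 Technical tools

- **Four corners.** The sum of the mixed differences over a rectangle depends on four pixels only. This is the classical identity behind the Vitali variation. It bounds a jump by four pixel values plus the remaining variation in the rectangle.
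- **Random rectangles.** Choosing the rectangle at random spreads the four corners over many pixels, so the Cauchy–Schwarz inequality becomes efficient. The variation left outside the rectangle pays for the noise. The closest earlier argument is the one-dimensional probabilistic bound of Dalalyan et al. (2017). The square-root weights that arise are those of Ortelli and van de Geer (2020), and Remark 9 explains the connection.
- **Projection.** The idea of projecting out the active variables is due to Dalalyan et al. (2017). The variance bound we combine it with appears in Ortelli and van de Geer (2020). We prove both steps directly.

### 1.4 Organization of the paper

Section 2 fixes the notation. Section 3 describes the estimator and records two standard facts, which are proved in Appendix A. Section 4 previews the result on a regular grid. Section 5 states and proves the theorem, and Section 6 concludes.

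## 2. Notation and definitions

### 2.1 Matrix notation

Images are matrices in $\mathbb R^{n_1\times n_2}$, and $n:=n_1n_2$. We write $[i:i']:=\{i,\dots,i'\}$. The inner product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ are taken entrywise. For a subspace $\mathcal W$, the orthogonal projection on $\mathcal W$ is $\mathrm P_{\mathcal W}$, and $\mathrm A_{\mathcal W}:=\mathrm I-\mathrm P_{\mathcal W}$.

### 2.2 Total variation

Let $G:=[2:n_1]\times[2:n_2]$. For $(j,k)\in G$ put
$$(\Delta f)_{j,k}:=f_{j,k}-f_{j-1,k}-f_{j,k-1}+f_{j-1,k-1},\qquad \mathrm{TV}(f):=\|\Delta f\|_1 .$$
The kernel $\mathcal N$ of $\Delta$ consists of the images $f_{j,k}=\alpha_j+\beta_k$. Hence $\tilde f:=\mathrm A_{\mathcal N}f$ is the matrix of interaction terms of $f$, obtained by centering rows and columns.

### 2.3 Active set

Fix a set of jump locations $S=\{t_1,\dots,t_s\}\subseteq[3:n_1-1]\times[3:n_2-1]$, with $t_m=(t_{1,m},t_{2,m})$. The subscripts $S$ and $-S$ denote restriction to $S$ and to $G\setminus S$. Sums over $p\notin S$ run over $G\setminus S$.

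**Definition 1 (Rectangular tessellation).** A rectangular tessellation is a family of rectangles
$$R_m=[t_{1,m}-d^-_{1,m}:t_{1,m}+d^+_{1,m}]\times[t_{2,m}-d^-_{2,m}:t_{2,m}+d^+_{2,m}],\qquad m\in[1:s],$$
with integers $d^\pm_{i,m}\ge1$, such that their union is $G$ and any point common to two of them lies on the boundary of both.

Fix such a tessellation. Let $d_{i,\max}:=\max_m\max\{d^-_{i,m},d^+_{i,m}\}$ and
$$\delta:=\max\Big\{\frac{d_{1,\max}}{n_1},\frac{d_{2,\max}}{n_2}\Big\},\qquad K:=\sum_{m=1}^s\ \sum_{z_1,z_2\in\{-,+\}}\frac{n}{d^{z_1}_{1,m}\,d^{z_2}_{2,m}} .$$

Assign each $p=(p_1,p_2)\in G$ to a rectangle $R_m$ containing it, and write $t(p):=t_m$. The relative distances from $p$ to this jump are
$$\rho_i(p):=|p_i-t_{i,m}|/d^\pm_{i,m}\in[0,1],\qquad i=1,2,$$
where the sign is that of $p_i-t_{i,m}$. A point lies on the boundary of its rectangle exactly when $\max\{\rho_1(p),\rho_2(p)\}=1$.

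**Definition 2 (Weights and effective sparsity).** With $\rho_i=\rho_i(p)$, let
$$v_p:=1-\tfrac12(1-\sqrt{\rho_1})(1-\rho_2)-\tfrac12(1-\rho_1)(1-\sqrt{\rho_2}),$$
$$\Gamma:=\max\Big\{\|(\Delta f)_S\|_1-\sum_{p\notin S}(1-v_p)\,|(\Delta f)_p|\ :\ \|f\|_2^2=n\Big\}.$$

These are the weights $v$ and the effective sparsity $\Gamma(S,v_{-S})$ of Ortelli and van de Geer (2020). Their maximum over sign configurations gives the term $\|(\Delta f)_S\|_1$. A constant image shows that $\Gamma\ge0$. Since $0\le 1-\rho_i\le1$,
$$2v_p\ \ge\ \sqrt{\rho_1}+\sqrt{\rho_2}\ \ge\ \sqrt{\rho_1+\rho_2}. \tag{1}$$

## 3. Preliminaries

We observe $Y=f^0+\epsilon$, where $\epsilon$ has independent $N(0,\sigma^2)$ entries. The interaction terms $\tilde f^0$ are estimated by
$$\hat f:=\arg\min_{f\in\mathbb R^{n_1\times n_2}}\big\{\|\tilde Y-f\|_2^2/n+2\lambda\,\mathrm{TV}(f)\big\},\qquad\lambda>0.$$
Ortelli and van de Geer (2020) denote this estimator by $\hat{\tilde f}$. For $t>0$ let
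$$\lambda_0(t):=\sigma\sqrt{\frac{2\log(2n)+2t}{n}} .$$

**Lemma 3 (Basic inequality).** *For every image $g$, with $h:=\hat f-g$,*
$$\frac{\|\hat f-\tilde f^0\|_2^2}{n}+\frac{\|h\|_2^2}{n}\le\frac{\|g-\tilde f^0\|_2^2}{n}+\frac{2\langle\tilde\epsilon,h\rangle}{n}+2\lambda\big(\mathrm{TV}(g)-\mathrm{TV}(\hat f)\big).$$

*Proof.* See Appendix A.1.

**Lemma 4 (Gaussian tails).** *Let $x>0$.*

*(i) If $Z$ is centered Gaussian with standard deviation at most $\tau$, then $\mathbb P(|Z|>\tau\sqrt{2x})\le2e^{-x}$.*

*(ii) If $\mathrm P$ is an orthogonal projection of rank $s$, then $\mathbb P\big(\|\mathrm P\epsilon\|_2>\sigma(\sqrt s+\sqrt{2x})\big)\le e^{-x}$.*

*Proof.* See Appendix A.2.

## 4. A first look at the main result

Suppose that $n_1=n_2=2rd+2$, and tile $G$ by $s=r^2$ squares of side $2d$ with the jumps at their centers. Then $\delta\le1/(2\sqrt s)$, $K\le64s^2$ and $d^2\le n/s$.

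Assume that $\Delta f^0$ vanishes outside $S$. Apply Theorem 5 below with $g=\tilde f^0$, $x=t=\log(2n)$ and $\lambda^2=8\sigma^2\log(2n)/(n\sqrt s)$. With probability at least $1-1/n$,
$$\|\hat f-\tilde f^0\|_2^2/n=\mathcal O\Big(\frac{\sigma^2s^{3/2}\log(n)\log(en/s)}{n}\Big).$$

## 5. Adaptive rates

### 5.1 Main result

**Theorem 5 (Adaptive oracle inequality).** *Let $x,t>0$ and $\lambda\ge2\sqrt\delta\,\lambda_0(t)$. With probability at least $1-e^{-x}-e^{-t}$, every $g\in\mathbb R^{n_1\times n_2}$ satisfies*
$$\frac{\|\hat f-\tilde f^0\|_2^2}{n}\le\frac{\|g-\tilde f^0\|_2^2}{n}+4\lambda\|(\Delta g)_{-S}\|_1+\Big(\sigma\sqrt{\frac sn}+\sigma\sqrt{\frac{2x}n}+\lambda\Gamma\Big)^2. \tag{2}$$
*Moreover,*
$$\Gamma^2\le\Big(1+\tfrac18\log(d_{1,\max}\,d_{2,\max})\Big)K. \tag{3}$$

This contains Theorem 19 of Ortelli and van de Geer (2020). That theorem assumes
$$\lambda\ge2\sqrt{d_{1,\max}/n_1+d_{2,\max}/n_2}\ \lambda_0(t),$$
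which implies our condition. It concludes (2) with $\Gamma^2\le\frac12\big(\log(en_1)+\log(en_2)\big)K=(1+\frac12\log n)K$. This follows from (3), because $d_{1,\max}d_{2,\max}\le n$.

### 5.2 Four corners

For $a,b\in(0,1]$, shrink every rectangle towards its jump, by the factor $a$ in the first coordinate and $b$ in the second. That is, put
$$j_m^-:=t_{1,m}-\lceil a\,d^-_{1,m}\rceil,\qquad j_m^+:=t_{1,m}-1+\lceil a\,d^+_{1,m}\rceil,$$
$$k_m^-:=t_{2,m}-\lceil b\,d^-_{2,m}\rceil,\qquad k_m^+:=t_{2,m}-1+\lceil b\,d^+_{2,m}\rceil,$$
and $B_m:=[j_m^-+1:j_m^+]\times[k_m^-+1:k_m^+]$. Each $B_m$ contains $t_m$ and lies in the interior of $R_m$. So the $B_m$ are disjoint, and their union is
$$B=\{p\in G:\ \rho_1(p)<a,\ \rho_2(p)<b\}.$$

Let $C$ be the set of the corners $(j_m^{z_1},k_m^{z_2})$, where $m\in[1:s]$ and $z_1,z_2\in\{-,+\}$. As $a$ and $b$ vary, each corner ranges over a block of $d^{z_1}_{1,m}\times d^{z_2}_{2,m}$ pixels.

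These $4s$ blocks are disjoint. For a fixed $m$, the four blocks partition the set of $(j,k)$ with $\{j,j+1\}\times\{k,k+1\}\subseteq R_m$. Since $R_m$ has at least three rows and three columns, such a $2\times2$ square contains an interior point of $R_m$. It therefore lies in no other rectangle.

**Lemma 6 (Four corners).** *For every image $h$ and all $a,b\in(0,1]$,*
$$\|(\Delta h)_S\|_1\le\sum_{p\in B\setminus S}|(\Delta h)_p|+\sum_{c\in C}|h_c| .$$

*Proof.* The sum over $B_m$ telescopes:
$$\sum_{p\in B_m}(\Delta h)_p=h_{j_m^+,k_m^+}-h_{j_m^-,k_m^+}-h_{j_m^+,k_m^-}+h_{j_m^-,k_m^-}.$$
Solve for $(\Delta h)_{t_m}$, apply the triangle inequality and sum over $m$. ∎

### 5.3 Averaging over the rectangles

**Lemma 7 (Bound on the effective sparsity).** *Inequality (3) holds.*

*Proof.* Let $\xi,\eta$ be independent and uniform on $(0,1]$, and take $(a,b)=(\xi^2,\eta)$. Then
$$\mathbb P(p\in B)=(1-\sqrt{\rho_1(p)})(1-\rho_2(p)).$$

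Let $\pi_c:=\mathbb P(c\in C)$. Consider a corner that ranges over a $d\times d'$ block. Its row is determined by $\lceil\xi^2d\rceil$, which equals $l\in[1:d]$ with probability $(\sqrt l-\sqrt{l-1})/\sqrt d$. Its column is uniform and independent of its row. For $l\ge2$,
$$(\sqrt l-\sqrt{l-1})^2=\Big(\int_{l-1}^l\frac{du}{2\sqrt u}\Big)^2\le\int_{l-1}^l\frac{du}{4u}.$$
Hence the sum of $\pi_c^2$ over the block is
$$\frac1{dd'}\sum_{l=1}^d(\sqrt l-\sqrt{l-1})^2\le\frac{1+\frac14\log d}{dd'} .$$
Summing over the blocks gives $\|\pi\|_2^2\le L_1K/n$, where $L_i:=1+\frac14\log d_{i,\max}$.

Take expectations in Lemma 6 and use $\sum_c\pi_c|h_c|\le\|\pi\|_2\|h\|_2$. For $\|h\|_2^2=n$ this yields
$$\|(\Delta h)_S\|_1\le\sum_{p\notin S}(1-\sqrt{\rho_1(p)})(1-\rho_2(p))\,|(\Delta h)_p|+\sqrt{L_1K}.$$
The choice $(a,b)=(\xi,\eta^2)$ gives the same inequality with the two coordinates exchanged. In the average of the two inequalities, the coefficient of $|(\Delta h)_p|$ is $1-v_p$. Therefore
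$$\Gamma\le\tfrac12\big(\sqrt{L_1}+\sqrt{L_2}\big)\sqrt K\le\sqrt{\tfrac12(L_1+L_2)K},$$
which is (3). ∎

### 5.4 Controlling the noise

**Lemma 8 (Noise bound).** *Let $x,t>0$ and $\lambda\ge2\sqrt\delta\,\lambda_0(t)$. With probability at least $1-e^{-x}-e^{-t}$, every image $h$ satisfies*
$$\langle\tilde\epsilon,h\rangle\le\sigma(\sqrt s+\sqrt{2x})\,\|h\|_2+n\lambda\sum_{p\notin S}v_p\,|(\Delta h)_p| .$$

*Proof.* For $p\in G$ let $\psi^p_{j,k}:=1\{j\ge p_1,\ k\ge p_2\}$, so that $\Delta\psi^p$ is the indicator of $p$. Let $\mathcal V:=\{f:(\Delta f)_{-S}=0\}$. The map $f\mapsto(\Delta f)_S$ sends $\mathcal V$ onto $\mathbb R^S$ and has kernel $\mathcal N$. Hence $\mathrm P:=\mathrm P_{\mathcal V}-\mathrm P_{\mathcal N}$ is an orthogonal projection of rank $s$, and $\tilde\epsilon=\mathrm P\epsilon+\mathrm A_{\mathcal V}\epsilon$.

Put $\phi^p:=\psi^p-\psi^{t(p)}$. The image $h-\sum_{p\notin S}(\Delta h)_p\,\phi^p$ belongs to $\mathcal V$, so it is orthogonal to $\mathrm A_{\mathcal V}\epsilon$. Thus
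$$\langle\tilde\epsilon,h\rangle=\langle\mathrm P\epsilon,h\rangle+\sum_{p\notin S}Z_p\,(\Delta h)_p,\qquad Z_p:=\langle\epsilon,\mathrm A_{\mathcal V}\phi^p\rangle. \tag{4}$$

The entries of $\phi^p$ lie in $\{-1,0,1\}$. If $t(p)=t_m$, they vanish outside the union of $|p_1-t_{1,m}|$ rows and $|p_2-t_{2,m}|$ columns. By (1),
$$\|\mathrm A_{\mathcal V}\phi^p\|_2^2\le\|\phi^p\|_2^2\le n\delta\big(\rho_1(p)+\rho_2(p)\big)\le4n\delta v_p^2 .$$
So $Z_p$ has standard deviation at most $2\sigma\sqrt{n\delta}\,v_p$. Apply Lemma 4(i) at the level $\log(2n)+t$ and take a union bound over at most $n$ points. With probability at least $1-e^{-t}$,
$$|Z_p|\le2n\sqrt\delta\,\lambda_0(t)\,v_p\le n\lambda v_p\qquad\text{for all }p\notin S.$$
By Lemma 4(ii), $\|\mathrm P\epsilon\|_2\le\sigma(\sqrt s+\sqrt{2x})$ with probability at least $1-e^{-x}$. Insert both bounds in (4). ∎

### 5.5 Proof of Theorem 5

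Lemma 7 gives (3). To prove (2), work on the event of Lemma 8 and let $h:=\hat f-g$. By the triangle inequality,
$$\mathrm{TV}(g)-\mathrm{TV}(\hat f)\le\|(\Delta h)_S\|_1-\|(\Delta h)_{-S}\|_1+2\|(\Delta g)_{-S}\|_1 .$$
Combining this with Lemma 8 and the definition of $\Gamma$, we obtain
$$\frac{\langle\tilde\epsilon,h\rangle}{n}+\lambda\big(\mathrm{TV}(g)-\mathrm{TV}(\hat f)\big)\le2\lambda\|(\Delta g)_{-S}\|_1+\kappa\,\frac{\|h\|_2}{\sqrt n},$$
where $\kappa:=\sigma\sqrt{s/n}+\sigma\sqrt{2x/n}+\lambda\Gamma$. Substitute this in Lemma 3 and use $2\kappa\|h\|_2/\sqrt n\le\kappa^2+\|h\|_2^2/n$. The terms $\|h\|_2^2/n$ cancel, which leaves (2). ∎

**Remark 9 (Origin of the weights).** Choose between $(\xi^2,\eta)$ and $(\xi,\eta^2)$ by a fair coin. Then $v_p=\mathbb P(p\notin B)$. Up to signs, the interpolating matrix of Ortelli and van de Geer (2020) is thus the expected indicator of the random set $B$.

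This accounts for its form. The noise at relative distance $\rho$ from a jump has size of order $\sqrt\rho$, and $\mathbb P(\xi^2\le\rho)=\sqrt\rho$. Squaring both factors at once would cost two logarithms in Lemma 7. Squaring one at a time costs a single logarithm, and suffices by (1).

## 6. Conclusion

The adaptive oracle inequality follows from two identities. The telescoping sum in Lemma 6 expresses each jump through four pixels and the surrounding mixed differences. Identity (4) splits the noise into a part of rank $s$ and a part that is small near the jumps. Averaging the first over random rectangles leaves enough of the penalty to absorb the second, at the cost of one logarithmic factor.

## Appendix A. Proofs of Section 3

### A.1 Proof of Lemma 3

Let $J$ be the objective function and $\alpha\in(0,1)$. By the minimality of $\hat f$, the convexity of $\mathrm{TV}$ and an expansion of the square,
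$$J(\hat f)\le J\big((1-\alpha)\hat f+\alpha g\big)\le(1-\alpha)J(\hat f)+\alpha J(g)-\alpha(1-\alpha)\|h\|_2^2/n .$$
Subtract $J(\hat f)$, divide by $\alpha$ and let $\alpha\downarrow0$. This gives $J(\hat f)+\|h\|_2^2/n\le J(g)$. Now insert $\tilde Y=\tilde f^0+\tilde\epsilon$ and expand both sides. ∎

### A.2 Proof of Lemma 4

Both parts are standard Chernoff bounds; for (ii), compare Laurent and Massart (2000, Lemma 1). Part (i) follows from $\mathbb Ee^{\mu Z}\le e^{\mu^2\tau^2/2}$ with $\mu=\pm\sqrt{2x}/\tau$.

For (ii), the variable $X:=\|\mathrm P\epsilon\|_2^2/\sigma^2$ is $\chi^2_s$, so $\mathbb Ee^{\mu X}=(1-2\mu)^{-s/2}$ for $\mu<1/2$. Take $y:=1+\sqrt{2x/s}$ and $\mu:=(1-y^{-2})/2$. Since $\log y\le y-1$,
$$\mathbb P(X>sy^2)\le y^se^{-s(y^2-1)/2}\le e^{-s(y-1)^2/2}=e^{-x}.\qquad∎$$
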